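\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Be}{{\mathcal B}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\Ka}{{\mathcal K}}
\newcommand{\La}{{\mathcal L}}
\newcommand{\Ea}{{\mathcal E}}
\newcommand{\Fa}{{\mathcal F}}
\newcommand{\Ga}{{\mathcal G}}
\newcommand{\zuz}{\upharpoonright}
\newcommand{\Lim}{\operatorname*{Lim}}

\title[A Short Proof of Op\v ela's Theorem]
      {A Short Proof of Op\v ela's Generalization \\
       of And\^o's Theorem and Parrott's Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Op\v ela proved that the commutation relations described by a graph can always
be preserved when contractions are dilated to unitaries if and only if the graph
has no cycle. We give a short, self-contained proof. We allow the unitaries to
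depend on a discrete time, which reduces the commutation relations to two
recursions in unitary groups, and then we average over time. No isometric
dilation or lifting theorem is used, and And\^o's theorem is obtained as a
special case rather than assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ha \subset \Ka$ be Hilbert spaces and let $P$ denote the orthogonal
projection onto $\Ha$. Operators $U_1, \dots, U_n \in \Be(\Ka)$ form a
{\it dilation\/} of $A_1, \dots, A_n \in \Be(\Ha)$ if
\begin{equation}
P U_{v_1} \cdots U_{v_k} \zuz \Ha = A_{v_1} \cdots A_{v_k} \tag{$D$}
\end{equation}
for all $k \ge 1$ and all $v_1, \dots, v_k \in \{1, \dots, n\}$. A single
contraction has a unitary dilation by a theorem of Sz.-Nagy. Two commuting
contractions have a dilation consisting of commuting unitaries by a theorem of
And\^o \cite{A}, while three need not have one, as Parrott \cite{Par} showed. See
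\cite{Sh} for a survey.

Op\v ela \cite{O} found a common generalization of these results, in which a
graph records the pairs that are required to commute. His theorem is Theorem
\ref{main} below. Versions for twisted commutation relations are studied in
\cite{KM}, \cite{PS}, and versions for completely positive maps in \cite{V}.

The proof in \cite{O} starts from And\^o's theorem and the structure of minimal
co-isometric extensions. From these it derives a variant of the commutant
lifting theorem, which is applied inductively along the graph. The induction is
carried out twice, first to get co-isometries and then to get unitaries. The
converse is proved by means of minimal unitary dilations and Laurent operators.

Our proof produces the unitaries in a single pass and needs only two standard
facts. The first, due to Halmos \cite{Ha}, is that for a contraction $A$ the
matrix
\begin{equation} \label{halmos}
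\begin{pmatrix} A & (I - AA^\ast)^{1/2} \\
                (I - A^\ast A)^{1/2} & -A^\ast \end{pmatrix}
\end{equation}
is unitary. (Multiply out, using $A(I - A^\ast A)^{1/2} = (I -
AA^\ast)^{1/2}A$.) The second is the existence of a generalized limit. For a
bounded scalar sequence $(\xi_t)_{t \ge 1}$, let $\Lim_t \xi_t$ be the limit of
the means $(\xi_1 + \dots + \xi_N)/N$ along a fixed free ultrafilter. This
functional is linear, positive and shift-invariant, and $\Lim_t 1 = 1$. It does
not change if the sequence is altered on a set of density zero, such as a
translate of the set of perfect squares.

The idea is to replace the equation $U_vU_w = U_wU_v$ by
$$ W_v(t+1)\,W_w(t) = W_w(t+1)\,W_v(t), \qquad t = 1, 2, \dots $$
Each unknown now occurs only once in each equation, so we can solve the
equations one after another. Taking $\Lim_t$ then removes the dependence on $t$.

Several ingredients have a history. Using a new copy of $\Ha$ at each step goes
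back to Egerv\'ary \cite{E}. Repairing commutativity by a unitary acting on the
defect spaces is And\^o's idea \cite{A}; our unitary is a reflection of the kind
used by Householder \cite{Ho}. As in \cite{O}, the vertices are treated one at a
time. Time-varying forms of commutant lifting appear in \cite{BG}, \cite{FFGK}.
Inner products defined by generalized limits were used by Sz.-Nagy \cite{SN} and
Berberian \cite{Be}, and dilations are obtained from finite-step ones by
ultraproducts in \cite{FG}. For the converse we keep Op\v ela's operators and run
Parrott's argument around the cycle. What we believe to be new is the
time-dependent construction of Lemma \ref{time} and its use in proving the
theorem.

Our graphs are undirected and have no loops or multiple edges. A graph is
{\it acyclic\/} if it contains no cycle. In such a graph, choose a {\it root\/} in
every connected component. Every other vertex is joined to its root by a unique
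path, and the next vertex on this path is its {\it parent}. Each edge then joins
some vertex to its parent. This is all we shall use about acyclic graphs.

\begin{defi}[\cite{O}]
Operators $A_v \in \Be(\Ha)$, indexed by the vertices of a graph $G$,
{\it commute according to $G$\/} if $A_vA_w = A_wA_v$ for each edge $(v,w)$.
\end{defi}

\section{The Main Result}

Fix contractions $A_1, \dots, A_n \in \Be(\Ha)$. Take a copy $\Ha_{t,v}$ of $\Ha$
for every time $t \ge 1$ and every index $v$, and put
$$ \Ea_t := \bigoplus\nolimits_v \Ha_{t,v}, \qquad
   \La := \Ha \oplus \Ea_1 \oplus \Ea_2 \oplus \cdots. $$
We write $P$ also for the projection of $\La$ onto $\Ha$. Let $J_v(t)$ be the
unitary on $\La$ that acts on $\Ha \oplus \Ha_{t,v}$ by the matrix
\eqref{halmos} with $A = A_v$, and as the identity on the remaining summands.
Thus
\begin{equation} \label{step}
J_v(t)(h + e) \in A_vh + e + \Ha_{t,v}
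\qquad \text{for } h \in \Ha,\ e \in \Ea_1 \oplus \dots \oplus \Ea_{t-1}.
\end{equation}

Say that a unitary {\it lives on\/} a subspace if it is the identity on the
orthogonal complement. Unitaries living on orthogonal subspaces commute. Let
$\Ga_t$ be the group of unitaries on $\La$ that live on $\Ea_1 \oplus \dots
\oplus \Ea_t$, and let $\Fa_t$ be the group of those that live on $\Ea_t \oplus
\Ea_{t+1} \oplus \cdots$. Note that $\Ga_t \subset \Ga_{t+1}$ and $\Fa_{t+1}
\subset \Fa_t$.

The first lemma says that the $J_v(t)$'s satisfy the desired relations up to
factors from these groups.

\begin{lemma} \label{swap}
Let $v \ne w$ and $A_vA_w = A_wA_v$. For every $t \ge 1$ there are $a_t \in
\Ga_{t+1}$ and $b_t \in \Fa_t$ such that
$$ J_v(t+1)J_w(t) = a_t\, J_w(t+1)J_v(t)\, b_t. $$
\end{lemma}

\begin{proof}
Put $X := J_v(t+1)J_w(t)$, $Y := J_w(t+1)J_v(t)$ and $A := A_vA_w = A_wA_v$. By
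\eqref{step}, for $h \in \Ha$ we have
$$ Xh \in Ah + (\Ha_{t,w} \oplus \Ha_{t+1,v}), \qquad
   Yh \in Ah + (\Ha_{t,v} \oplus \Ha_{t+1,w}). $$
These four copies of $\Ha$ are distinct, so $\langle Xh, Yh' \rangle = \langle
Ah, Ah' \rangle = \langle Yh, Xh' \rangle$ for $h, h' \in \Ha$. As $X$ and $Y$
are unitary, it follows that $(X+Y)\Ha \perp (X-Y)\Ha$.

Let $a_t$ be the reflection equal to $-I$ on the closure of $(X-Y)\Ha$ and to $I$
on its orthogonal complement. It lives on $\Ea_t \oplus \Ea_{t+1}$, so $a_t \in
\Ga_{t+1}$. Applying it to $2Yh = (X+Y)h - (X-Y)h$ gives $a_tYh = Xh$. Hence
$b_t := (a_tY)^{-1}X$ is the identity on $\Ha$. It is also the identity on
$\Ea_s$ for $s < t$, because $a_t$, $X$ and $Y$ are. Thus $b_t \in \Fa_t$.
\end{proof}

Next we absorb the factors $a_t$ and $b_t$. The $a_t$'s are absorbed forward in
time and the $b_t$'s backward. The backward recursion has to start somewhere, so
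we restart it at every perfect square.

\begin{lemma} \label{time}
If $A_1, \dots, A_n$ commute according to an acyclic graph $G$, then there are
unitaries $W_v(t) \in \Be(\La)$, $t \ge 1$, such that
\begin{enumerate}
\item[(i)] $P\,W_{v_1}(t+k-1) \cdots W_{v_k}(t) \zuz \Ha = A_{v_1} \cdots
A_{v_k}$ for all $t, k \ge 1$ and all vertices $v_1, \dots, v_k$;
\item[(ii)] $W_v(t+1)W_w(t) = W_w(t+1)W_v(t)$ whenever $(v,w)$ is an edge and $t$
is not a square.
\end{enumerate}
\end{lemma}

\begin{proof}
We shall take
$$ W_v(t) := g_v(t)\,J_v(t)\,f_v(t), \qquad
   g_v(t) \in \Ga_t, \quad f_v(t) \in \Fa_t. $$
For $s < t$, the elements of $\Ga_s$ commute with $J_v(t)$ and with $\Fa_t$, and
the elements of $\Fa_t$ commute with $J_v(s)$. So in a product of $W$'s whose
times decrease from left to right, we may collect the $g$'s on the left and the
$f$'s on the right, keeping the order within each of the three kinds of factors.
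The $g$'s and $f$'s are unitaries that fix $\Ha$ pointwise, so they disappear on
compression to $\Ha$. Repeated use of \eqref{step} now gives (i), whatever the
choice of the $g$'s and $f$'s.

To get (ii), we choose them by induction on the distance from the root. If $v$ is
a root, let $g_v(t) = f_v(t) = I$ for all $t$. Otherwise let $w$ be the parent of
$v$, so that $g_w$ and $f_w$ are already chosen, and take $a_t, b_t$ from Lemma
\ref{swap}. Collecting factors as above, we get
\begin{align*}
W_v(t+1)W_w(t) &= g_v(t+1)g_w(t)a_t \cdot J_w(t+1)J_v(t) \cdot
                  b_tf_v(t+1)f_w(t), \\
W_w(t+1)W_v(t) &= g_w(t+1)g_v(t) \cdot J_w(t+1)J_v(t) \cdot f_w(t+1)f_v(t).
\end{align*}
The two products agree provided that
\begin{align}
g_v(t+1) &= g_w(t+1)\,g_v(t)\,a_t^{-1}\,g_w(t)^{-1}, \label{forward} \\
f_v(t)   &= f_w(t+1)^{-1}\,b_t\,f_v(t+1)\,f_w(t). \label{backward}
\end{align}
Set $g_v(1) := I$ and define $g_v(2), g_v(3), \dots$ by \eqref{forward}.
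Inductively, all factors on its right side lie in $\Ga_{t+1}$, as required. Set
$f_v(t) := I$ if $t$ is a square, and define the other $f_v(t)$'s by
\eqref{backward}, descending from the next square. Inductively, all factors on
its right side lie in $\Fa_t$. This gives (ii) for the edge from $v$ to its
parent, and every edge is of this form.
\end{proof}

\begin{theo}[Op\v ela] \label{main}
Let $G$ be a graph with vertices $1, \dots, n$. If $G$ is acyclic and the
contractions $A_1, \dots, A_n \in \Be(\Ha)$ commute according to $G$, then on
some Hilbert space $\Ka \supset \Ha$ there are unitaries $U_1, \dots, U_n$ that
commute according to $G$ and satisfy $(D)$.

If $G$ has a cycle, then there are contractions $A_1, \dots, A_n$ commuting
according to $G$ for which no such unitaries exist, even if $(D)$ is required
only for $k = 1$.
\end{theo}

\begin{proof}
Suppose that $G$ is acyclic and take $W_v(t)$ from Lemma \ref{time}. On the
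bounded sequences $x = (x_t)_{t \ge 1}$ in $\La$ consider the semi-inner product
$$ \langle x, y \rangle := \Lim_t\, \langle x_t, y_t \rangle. $$
Let $\Ka$ be the Hilbert space obtained by dividing out the null vectors and
completing. The constant sequences with values in $\Ha$ embed $\Ha$ isometrically
in $\Ka$. Bounded sequences that agree outside a set of density zero represent
the same vector. Define
$$ (U_vx)_1 := 0, \qquad (U_vx)_{t+1} := W_v(t)\,x_t. $$
Since $\Lim$ is shift-invariant, $U_v$ preserves the semi-inner product. Its
range contains every bounded sequence with first term zero, so it induces a
unitary on $\Ka$. If $(v,w)$ is an edge, then by (ii) the sequences $U_vU_wx$ and
$U_wU_vx$ can differ only at the places $t+2$ with $t$ a square. Hence $U_vU_w =
U_wU_v$. Finally, for $h, h' \in \Ha$, shift-invariance and (i) give
$$ \langle U_{v_1} \cdots U_{v_k}h, h' \rangle
   = \Lim_t\, \langle W_{v_1}(t+k-1) \cdots W_{v_k}(t)h, h' \rangle
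   = \langle A_{v_1} \cdots A_{v_k}h, h' \rangle, $$
which is $(D)$.

Now suppose that $G$ has a cycle. Label its consecutive vertices $1, \dots, m$,
where $m \ge 3$. Let $B_1, B_m$ be non-commuting unitaries on $\mathbb C^2$, and
let $B_v := I$ for all other vertices of $G$. On $\Ha := \mathbb C^2 \oplus
\mathbb C^2$ define $A_v(x,y) := (0, B_vx)$. These contractions commute, since
the product of any two of them is zero.

Assume that unitaries $U_v$ commute according to $G$ and that $PU_v \zuz \Ha =
A_v$. The vector $U_v(x,0)$ has the same norm as its projection $(0, B_vx)$, so
the two are equal. Define isometries $C_v : \mathbb C^2 \to \Ka$ by $C_vx :=
U_v(0,x)$. Applying $U_vU_w = U_wU_v$ to $(x,0)$, we obtain
$$ C_vB_w = C_wB_v \qquad \text{for every edge } (v,w). $$
The edges of the path $1, 2, \dots, m$ give $C_1 = C_2B_1$, $C_2 = \dots =
C_{m-1}$ and $C_m = C_2B_m$. The edge $(1,m)$ then gives $C_2B_1B_m =
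C_2B_mB_1$. Since $C_2$ is injective, $B_1$ and $B_m$ commute, contrary to their
choice.
\end{proof}

\begin{rem}
When $G$ is a single edge, the first part of the proof is a proof of And\^o's
theorem in its unitary form.
\end{rem}

\begin{rem}
The finiteness of $G$ was never used, because the induction in Lemma \ref{time}
is on the distance from the root. So the same proof covers infinite graphs, which
are treated in \cite{O} by a separate argument.
\end{rem}

\begin{rem}
The unitaries $W_v(t)$ are given by finite formulas, but the space $\Ka$ depends
on an ultrafilter and is large. One may replace it by the smallest closed
subspace that contains $\Ha$ and reduces all the $U_v$'s. This subspace is
separable if $\Ha$ is separable and $G$ is countable.
\end{rem}

\end{document}
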